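\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newcommand{\dd}{{\rm d}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{Sum Rules for Stellar Superradiance:\\ A Bound on All Absorption Channels in Dense Nuclear Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Axions and dark photons that couple to the neutron spin can in principle draw angular momentum from a rotating neutron star through superradiance. Multiple scattering was recently shown to make one absorption channel, inverse bremsstrahlung in normal matter, far too slow. Whether superfluid excitations or global oscillations could do better was left open. We bound all linear absorption channels of a passive star together, in terms of one equilibrium quantity, its static spin susceptibility. For PSR J0952$-$0607, with the Fermi-gas susceptibility and couplings at the cooling limits, the number of $e$-folds gained in $10^{10}$ yr, integrated over the logarithm of the boson mass, is at most about $3\times10^{-6}$ for dark photons and $4\times10^{-10}$ for axions. Spin-down requires more than a hundred. Since narrow resonances invalidate rate equations, we also derive two bounds to all orders in the boson--star mixing. The first holds for an arbitrary history of the stellar spin and spectrum, and confines appreciable growth to an area of order $10^{-5}$ or less in the logarithmic mass--coupling plane. The second holds at every mass when spin-down sweeps the stellar modes through resonance, and limits the change of the cloud amplitude to $0.2\%$ for the same benchmark. The sum rule also lowers the existing inverse-bremsstrahlung rate by about six orders of magnitude at $10^8$ K.
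\end{abstract}

\section{Introduction}

Light axions and dark photons appear in many extensions of the Standard Model, and stars are among the best places to look for them~\cite{Raffelt}. Their couplings to neutrons are limited by the cooling of neutron stars (NSs), which would be too rapid if thermal bosons were emitted efficiently~\cite{Buschmann}.

A NS also stores rotational energy. An absorbing body with angular velocity $\Omega_S$ amplifies waves of azimuthal number $m$ and frequency below $m\Omega_S$~\cite{Zeldovich}, so that gravitationally bound boson states can grow exponentially~\cite{Brito}. For millisecond pulsars this selects masses near $10^{-12}$ eV. The absorption mechanisms studied so far include conduction in the star~\cite{Cardoso} or its magnetosphere~\cite{Day,Spieksma}, phonon excitation through a Yukawa coupling~\cite{Kaplan}, and nucleon collisions~\cite{Chadha}.

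For couplings to the neutron spin, the most complete analysis is that of Bai et al.~\cite{Bai}. They found that inverse bremsstrahlung in non-superfluid matter would give growth times as short as $10^3$ yr if extrapolated from thermal frequencies, but that multiple scattering renders it negligible. They also noted that Cooper-pair breaking is kinematically closed. Other long-wavelength channels, including global modes of a possibly polarized star, were left for future work, and a later review lists collective effects as an open direction~\cite{Lella}. There are many candidates: $r$-modes, crustal oscillations, vortex waves, and the Goldstone modes of a triplet superfluid~\cite{Bedaque}. Their frequencies and widths are poorly known. Can one decide whether any of them is efficient without computing each in turn?

In this work we show that one can. Every channel that absorbs a boson also adds a positive amount to the static response of the star, and slow channels add the most. The static susceptibility therefore limits the total absorption available in the superradiant band. We turn this into a sharp bound on the mass-integrated growth rate. We then bound the amplification itself, without a rate equation, for stars that evolve in time and have arbitrarily narrow resonances. For the couplings of Ref.~\cite{Bai}, superradiance falls short of the cooling limits by at least seven orders of magnitude in the squared coupling.

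The ingredients have precedents. The description of superradiance by correlation functions of a rotating body is given in Refs.~\cite{Endlich,Alicki,Chadha}. Sum rules have been used to constrain neutrino rates in nuclear matter~\cite{Sigl,Shen} and the reach of dark matter detectors~\cite{Lasenby}. Our all-orders identity is a multichannel form of the nonlinear Plancherel formula of scattering theory~\cite{Tao,Alexis}, and the gain at a single linear crossing is the known bosonic Landau--Zener result~\cite{Yurovsky}. To our knowledge, the resulting bounds on stellar superradiance are new.

\section{Stellar Cooling and Static Response}
\label{sec:static}

We consider the axion coupling and the magnetic (MDM) and electric (EDM) dipole couplings of a dark photon to the neutron $\psi$,
\be
\frac{g_a}{2m_\psi}\partial_\mu a\,\bar\psi\gamma^\mu\gamma^5\psi,\qquad
\frac{g_{\rm MDM}}{4m_\psi}V_{\mu\nu}\bar\psi\sigma^{\mu\nu}\psi,\qquad
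\frac{g_{\rm EDM}}{4m_\psi}V_{\mu\nu}\bar\psi\sigma^{\mu\nu}i\gamma^5\psi .
\label{eq:L}
\ee
Each has the form $(g/2m_\psi)\sum_A\mathcal E_AJ^A$. Here $\mathcal E_A$ lists the four components of $\partial_\mu a$ or the six of $V_{\mu\nu}$, and $J^A$ the corresponding neutron densities. NS cooling requires $g\le g_{\max}$, with $g_{\max}=1.3\times10^{-9}$ for the axion~\cite{Buschmann} and $9.2\times10^{-10}$ for either dipole coupling~\cite{Bai}.

We make two assumptions about the star.
\begin{enumerate}
\item[(i)] \emph{Passivity.} At each time the star is in thermal equilibrium with respect to the corotating Hamiltonian $K=H-\Omega_SJ_z$. Slowly evolving quantities, such as composition or magnetic flux, may be held fixed.
\item[(ii)] \emph{Finite susceptibility.} For a macroscopic field $\mathcal E_A$ that is static in the rotating frame, the second-order change of the free energy obeys
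\be
\delta\mathcal F\ge-\frac{\epsilon}{2}\int_{\rm star}\dd^3r\sum_A\mathcal E_A^2,
\qquad \epsilon\equiv\frac{g^2\chi}{4m_\psi^2}.
\label{eq:static}
\ee
\end{enumerate}
The constant $\chi$ is the only property of dense matter that we need. A free Fermi gas has spin susceptibility $\chi_0=m_\psi p_F/\pi^2$. The other components of $J^A$ reduce to $\vec\sigma\cdot\vec v$ and $\vec\sigma\times\vec v$, whose susceptibilities are smaller by a factor of order $v_F^2=p_F^2/m_\psi^2$. With $p_F=331.5$ MeV, as in Ref.~\cite{Bai}, we write
\be
\chi=\zeta\chi_0,\qquad \epsilon=\zeta\,\frac{g^2p_F}{4\pi^2m_\psi}\simeq8.9\times10^{-3}\,\zeta g^2 .
\ee

Transport coefficients vary by many orders of magnitude with temperature and phase, but $\zeta$ does not. In a Fermi liquid the spin susceptibility is $m_\psi^*p_F/[\pi^2(1+G_0)]$, with effective mass $m_\psi^*$ and Landau parameter $G_0>0$~\cite{Lykasov}. Quantum Monte Carlo calculations find about one third of the free value~\cite{Fantoni}. Pairing of the usual singlet or unitary triplet type lowers it or leaves it unchanged~\cite{Leggett}. In unpolarized matter at rest, $\langle J^A\rangle$ vanishes by parity or time reversal for any density, composition and strain, so deformations of the star do not add to $\chi$ at leading order in gradients. We therefore expect $\zeta\lesssim1$, and keep it as a parameter. Polarized matter is treated in Sec.~\ref{sec:pol}.

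\section{Stellar Superradiance from Sum Rules}

We first relate the growth rate to the static response and examine two particular channels. We then go beyond the rate equation, and finally apply the results to pulsars. The proofs are given in the Supplemental Material.

\subsection{Growth Rate and Static Susceptibility}

A star of mass $M_S$ and radius $R_S$ binds a boson of mass $m_b$ in hydrogenic levels, with $\alpha=G_NM_Sm_b\ll1$, Bohr radius $r_b=1/(m_b\alpha)$ and frequency $\omega_b\simeq m_b$. As in Ref.~\cite{Bai}, we use Newtonian wavefunctions and treat one level at a time. For a normalized wavefunction $\phi$ the field is $(c\,\phi+c^\dagger\phi^*)/\sqrt{2\omega_b}$, and
\be
H_{\rm int}=c^\dagger O+c\,O^\dagger,\qquad
O=-\frac{g}{2m_\psi\sqrt{2\omega_b}}\int\dd^3r\sum_A\mathcal E_A[\phi]^*J^A .
\label{eq:O}
\ee
Emitting one boson leaves the star with corotating excitation energy
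\be
\nu=m\Omega_S-\omega_b .
\ee
At order $g^2$, the growth rate of the occupation number is $\Gamma^{\rm SR}=G(\nu)$, where $G$ is the spectral function of $O$ in the whole star. It contains every linear absorption process, microscopic or collective. Assumptions (i) and (ii) imply
\be
\frac{G(\nu)}{\nu}\ge0,\qquad
\int_{-\infty}^{\infty}\frac{\dd\nu}{2\pi}\frac{G(\nu)}{\nu}\le\gamma,\qquad
\gamma\equiv\frac{\epsilon}{2\omega_b}\int_{\rm star}\dd^3r\sum_A|\mathcal E_A[\phi]|^2 .
\label{eq:sum}
\ee
For the leading $m=1$ levels,
\be
\gamma=\frac{\epsilon\,m_b\,\alpha^2}{48}\Big(\frac{R_S}{r_b}\Big)^3\quad\text{(axion)},\qquad
\gamma=\frac{2\epsilon\,m_b}{3}\Big(\frac{R_S}{r_b}\Big)^3\quad\text{(dark photon)}.
\label{eq:gamma}
\ee
Thus $\gamma\propto g^2m_b^{\,p}$, with $p=9$ for the axion and $p=7$ for the dark photon. The second expression covers both dipole couplings. It is conservative for the MDM, where the dark electric field couples to $\vec\sigma\times\vec v$.

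At leading order, the shape of $\mathcal E_A[\phi]$ inside the star does not depend on $m_b$. Varying the boson mass therefore scans a single spectral function, and Eq.~\eqref{eq:sum} gives
\be
\boxed{\ \int_0^{\Omega_S}\frac{\dd m_b}{m_b}\,\Gamma^{\rm SR}\le2\pi\,\frac{(p-1)^{p-1}}{p^{\,p}}\;\gamma\big|_{m_b=\Omega_S}\ }
\label{eq:main1}
\ee
The prefactor is $0.272$ for the axion and $0.356$ for the dark photon. It is the best constant that Eq.~\eqref{eq:sum} allows. The bound contains no temperature, collision rate, pairing gap or mode frequency.

\subsection{Absorption Channels inside Stars}

\subsubsection{Collisions in Normal Matter}

The sum rule restricts the collision width used to describe multiple scattering. In our notation, the Lorentzian EDM response of Ref.~\cite{Bai} is
\be
G(\nu)=2\gamma\big|_{\zeta=1}\frac{\nu\,\Gamma_\sigma}{\nu^2+\Gamma_{\rm col}^2},\qquad
\Gamma_\sigma=\frac{2g_{\pi N}^4m_\psi^3F}{9\pi m_\pi^4}\,T^2\simeq27\ {\rm eV}\Big(\frac{T}{10^8\,{\rm K}}\Big)^2,
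\ee
with $g_{\pi N}=1.05$ and $F=1.67$. At $\nu\ll\Gamma_{\rm col}$ this reproduces their Eq.~(3.17). Its integral in Eq.~\eqref{eq:sum} is $\gamma|_{\zeta=1}\,\Gamma_\sigma/\Gamma_{\rm col}$, so consistency requires
\be
\Gamma_{\rm col}\ge\Gamma_\sigma/\zeta .
\ee
Equality gives the Fermi-liquid line shape of Ref.~\cite{Lykasov}, in which $\Gamma_\sigma$ is the spin relaxation rate. The widths $\Gamma_{\rm col}\simeq15$--$30$ meV adopted in Ref.~\cite{Bai} would instead require $\zeta\sim10^3$ at $T=10^8$ K. For $\zeta=1$, the growth rate at that temperature is about $10^6$ times smaller than estimated there, which reinforces their conclusion for this channel.

\subsubsection{Global Modes of a Polarized Star}
\label{sec:pol}

If a fraction $\mathcal P$ of the neutron density $n$ is polarized, the boson also pushes on the fluid. The operator $O$ acquires a part linear in the displacement $\vec\xi$,
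\be
O_\xi=-\frac{g}{2m_\psi\sqrt{2\omega_b}}\int\dd^3r\,\vec f^{\,*}\!\cdot\vec\xi,\qquad
\int\dd^3r\,|\vec f\,|^2\equiv\frac{\mathcal P^2n^2}{L_{\mathcal P}^2}\int_{\rm star}\dd^3r\sum_A|\mathcal E_A[\phi]|^2 .
\ee
We take $n$ uniform. The second relation defines the length $L_{\mathcal P}$ over which the interaction energy varies, and $L_{\mathcal P}\sim R_S$ for a large-scale polarization. The inertia of the fluid limits the response, whatever the restoring forces and damping. All modes with $\nu\ge\nu_0$ together carry no more weight in Eq.~\eqref{eq:sum} than a medium with
\be
\zeta_\xi=\frac{\mathcal P^2v_F^2}{3L_{\mathcal P}^2\nu_0^2}
\simeq\mathcal P^2\Big(\frac{0.2}{\Omega_SL_{\mathcal P}}\Big)^2\Big(\frac{\Omega_S}{\nu_0}\Big)^2 .
\label{eq:pol}
\ee
For masses with $\Omega_S-m_b\ge\nu_0$, Eq.~\eqref{eq:main1} then holds with $\sqrt\zeta\to\sqrt\zeta+\sqrt{\zeta_\xi}$. A magnetic field of $10^{15}$ G induces only $\mathcal P\simeq1.5\times10^{-4}$. Even for $\mathcal P=1$, modes with $\nu\sim\Omega_S$, such as low-order $r$-modes, give $\zeta_\xi$ of order unity. The unknown bulk polarization therefore cannot make them efficient.

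\subsection{Amplification beyond the Rate Equation}

A bound on the integrated rate does not by itself exclude growth. An undamped stellar mode in exact resonance with the boson grows with it at a rate linear in $g$. Equation~\eqref{eq:sum} allows this rate to reach $2\sqrt{\nu\gamma}$, which corresponds to about $200$ yr for the dark photon benchmark of Sec.~\ref{sec:pulsar}. Moreover, resonances move as the star spins down and cools.

To treat these effects, we represent the linear response of an axisymmetric star by oscillators, with damped modes resolved into bath modes in the usual way~\cite{Caldeira}. Our bounds do not depend on the number of oscillators. Let $b_k$ annihilate an excitation with angular momentum $+m$, and let $d_k$ create one with angular momentum $-m$. Then $O=u^\dagger b+v^\dagger d$ with coupling vectors $u$ and $v$, and
\be
i\dot c=\omega_bc+u^\dagger b+v^\dagger d,\qquad
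i\dot b=\mathsf A\,b+u\,c,\qquad
i\dot d=\mathsf B\,d-v\,c .
\label{eq:eom}
\ee
The modes $b$ absorb and the modes $d$ amplify. The Hermitian matrices $\mathsf A$ and $\mathsf B$ contain the inertial-frame frequencies $\sigma_k=m\Omega_S\pm\nu_k$, with $\nu_k>0$. Equation~\eqref{eq:sum} becomes
\be
\sum_k\frac{|u_k|^2}{\nu_k}+\sum_k\frac{|v_k|^2}{\nu_k}\le\gamma .
\label{eq:oscsum}
\ee
We let $u$, $v$, $\mathsf A$ and $\mathsf B$ depend on time, over a period of at most $t_*$ during which $\Omega_S\le\Omega_*$. We take $m=1$, hold $M_S$ and $R_S$ fixed, and define
\be
\gamma_*\equiv\gamma\big|_{m_b=\Omega_*,\ g=g_{\max}} .
\ee

\subsubsection{Arbitrary Stellar Histories}

Let $S(t)$ be the evolution matrix of Eq.~\eqref{eq:eom}, let $D(t)$ be its $d$--$d$ block, and set $\mathcal N=\ln|\det D|^2$. This quantity is non-negative and bounds the number of $e$-folds, since
\be
|S_{cc}|^2\le e^{\mathcal N},\qquad \|S\|^2\le4e^{\mathcal N}.
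\label{eq:gain}
\ee
The operator norm $\|S\|$ includes growth seeded by stellar fluctuations. For any piecewise continuous time dependence of the coefficients,
\be
\int_{-\infty}^\infty\dd\omega_b\;\mathcal N(\omega_b,t)=2\pi\int_0^t\dd t'\,|v(t')|^2 .
\label{eq:trace}
\ee
This identity is exact. Resonances and absorbing modes can move the logarithmic gain between frequencies, but cannot change its integral.

To apply it we use the rotating-wave approximation. That is, we omit the modes $d_k$ with $\nu_k>\Omega_S$, which have negative inertial frequency and cannot resonate with the boson. Then $|v|^2\le\Omega_*\gamma$, and for each $t\le t_*$
\be
\boxed{\ \int_0^{g_{\max}}\frac{\dd g}{g}\int_0^{\Omega_*}\frac{\dd m_b}{m_b}\;\mathcal N\le\mathcal I\equiv\frac{\pi p}{p-1}\,\gamma_*t_*\ }
\label{eq:main2}
\ee
Thus the region below the cooling limit in which the cloud has gained even one $e$-fold has area at most $\mathcal I$ in the $(\ln m_b,\ln g)$ plane.

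A cloud might also grow temporarily and react back on the star. The region in which $\ln\|S\|^2$ reaches $N_0$ \emph{at any time} satisfies
\be
\text{Area}\le\frac{j\,\mathcal I}{N_0-2-j\ln4},
\label{eq:ever}
\ee
where $j$ is the smallest positive integer with $2^j\ge t_*\sqrt{\Omega_*\gamma_*}$, and $N_0>2+j\ln4$.

\subsubsection{Resonances Swept by Spin-Down}

An exceptional region is unavoidable for arbitrary histories, because a stellar mode could stay tuned to one boson mass. It disappears if the modes move. Take $\mathsf A$ and $\mathsf B$ diagonal, with continuously differentiable frequencies $\sigma_k(t)$ and couplings $w_k(t)$, where $w_k$ stands for $u_k^*$ or $v_k^*$. Suppose that, for some $\kappa\ge4/t_*^2$, each mode is either
\begin{itemize}
\item \emph{swept}, with $|\dot\sigma_k|\ge\kappa$ throughout, in which case we set $\rho_k=1$; or
\item \emph{detuned}, with $\sigma_k$ monotonic and $|\sigma_k-\omega_b|\ge\Delta_k\ge\kappa t_*$, in which case we set $\rho_k=\kappa t_*/\Delta_k$.
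\end{itemize}
With ${\rm Var}$ denoting total variation in time, define
\be
\lambda_k=\frac{\sup|w_k|+{\rm Var}\,w_k}{\sqrt\kappa},\qquad
\Lambda=\sum_k\rho_k\lambda_k^2,\qquad
L=2+2\ln\frac{\sqrt\kappa\,t_*}{2}.
\ee
If $(L+40)\Lambda\le1/10$, then at all times
\be
\boxed{\ \big|e^{i\omega_bt}S_{cc}(t)-1\big|\le1.2\,(L+40)\,\Lambda\ }
\label{eq:main3}
\ee
In addition $|S_{ck}|\le8\lambda_k$, so stellar fluctuations are not exponentially amplified either. These bounds need no average over the mass and no rotating-wave approximation. The sweep may be nonlinear, and resonances may overlap.

As an example, take an arbitrary fixed corotating spectrum and fixed couplings, with $|\dot\Omega_S|\ge\kappa=\Omega_*/t_*$ and $m_b\le\Omega_*$. Modes with $\nu_k>2\Omega_*$ are detuned by at least $\nu_k/2$, and the others are swept. In both cases $\rho_k\le2\Omega_*/\nu_k$, so Eq.~\eqref{eq:oscsum} gives
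\be
\Lambda\le2\gamma_*t_* .
\label{eq:frozen}
\ee

\subsection{Implications for Millisecond Pulsars}
\label{sec:pulsar}

All three bounds are controlled by $\gamma_*t_*$. The most favorable pulsar of Ref.~\cite{Bai} is J0952$-$0607, for which we use the same parameters: $\Omega_S/2\pi=707$ Hz, $M_S=2.35\,M_\odot$, $R_S=14$ km and $\Omega_S/|\dot\Omega_S|=9.4\times10^9$ yr. At $m_b=\Omega_S$ these give $\alpha=0.0514$ and $R_S/r_b=0.0107$. Table~\ref{tab} lists the results.

\begin{table}[h]
\centering
\begin{tabular}{l|c|c}
\hline
 & Axion & Dark photon\\ \hline
$\gamma_*\ [{\rm s}^{-1}]$ & $4.5\times10^{-27}$ & $2.7\times10^{-23}$\\
$\gamma_*t_*$ & $1.4\times10^{-9}$ & $8.6\times10^{-6}$\\ \hline
$e$-folds integrated over $\ln m_b$, Eq.~\eqref{eq:main1} & $3.9\times10^{-10}$ & $3.1\times10^{-6}$\\
Area with $\mathcal N\ge1$, Eq.~\eqref{eq:main2} & $5.1\times10^{-9}$ & $3.2\times10^{-5}$\\
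Area that ever reaches 100 $e$-folds, Eq.~\eqref{eq:ever} & $1.6\times10^{-9}$ & $1.5\times10^{-5}$\\
Amplitude change at any mass, Eqs.~(\ref{eq:main3},\,\ref{eq:frozen}) & $3.1\times10^{-7}$ & $1.9\times10^{-3}$\\ \hline
\end{tabular}
\caption{Results for $\Omega_*/2\pi=707$ Hz, $t_*=10^{10}$ yr, $\zeta=1$ and $g\le g_{\max}$. The last four rows are upper bounds. We used $L=49.3$, with $j=21$ for the axion and $j=27$ for the dark photon.}
\label{tab}
\end{table}

The star carries about $10^{76}$ units of angular momentum, and a kHz mode at $10^8$ K holds about $10^{15}$ thermal quanta. Even $100$ $e$-folds would therefore leave the spin unaffected. To reach that number over a unit interval of $\ln m_b$, Eq.~\eqref{eq:main1} requires
\be
g_a\gtrsim6\times10^{-4}\,\zeta^{-1/2},\qquad g_{\rm MDM/EDM}\gtrsim5\times10^{-6}\,\zeta^{-1/2}.
\ee
At the cooling limits one would need $\zeta\gtrsim2\times10^{11}$ for the axion and $\zeta\gtrsim3\times10^7$ for the dark photon.

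These margins far exceed the astrophysical uncertainties. An earlier spin of $1$ kHz would raise $\gamma_*$ by a factor of $23$ for the axion and $11$ for the dark photon. Relativistic corrections to the wavefunctions, which we have not computed, are governed by $G_NM_S/R_S\simeq0.25$ and should change the coefficients by factors of a few.

\section{Discussion}

Reference~\cite{Bai} showed that one absorption channel is too weak to drive stellar superradiance through the couplings in Eq.~\eqref{eq:L}. We have extended this conclusion to every linear channel of a passive star whose susceptibility is of nuclear size. At the cooling limits the star is a medium with $\epsilon\sim10^{-20}$ that contains at most about $10^{-6}$ of the cloud, and it turns through about $10^{21}$ radians in its lifetime. The product of these numbers sets the available gain, however the absorption is distributed in frequency.

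The result has definite limits. Assumption (i) excludes stars that are themselves unstable or driven, for example by strong differential rotation. Assumption (ii) could fail for soft spin waves in a ferromagnetic core, since Eq.~\eqref{eq:pol} covers only the mechanical motion of polarized matter. We have treated the boson levels separately and linearly. A mode that stays tuned to the boson frequency is not excluded, although Eq.~\eqref{eq:ever} confines this possibility to a tiny region of parameter space.

Our numbers do not apply to Yukawa, gauge or photon couplings, whose static responses are different. The method does apply whenever that response is finite. One can then compute $\gamma_*t_*$ from equilibrium properties first, and model the dissipation only if it is large.

\appendix
\bigskip
\begin{center}
\textbf{\large Supplemental Material}
\end{center}

Section~\ref{app:A} derives the sum rules for the growth rate. Sections~\ref{app:B} and~\ref{app:C} prove the bounds on the solutions of Eq.~\eqref{eq:eom}.

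\section{Sum Rules for the Growth Rate}
\label{app:A}

\subsection{Spectral Representation}

Let $|i\rangle$ be the eigenstates of $K$, with weights $P_i\propto e^{-K_i/T}$. The boson has corotating energy $-\nu$, so emission requires $K_f-K_i=\nu$. The golden-rule rate of stimulated emission minus absorption is
\be
G(\nu)=2\pi\sum_{i,f}(P_i-P_f)\,|O_{fi}|^2\,\delta(K_f-K_i-\nu).
\label{eq:G}
\ee
Since $P_i$ decreases with $K_i$, we have $G(\nu)/\nu\ge0$.

Now treat $c$ as a constant number and add $W=c^*O+cO^\dagger$ to $K$. We average over the phase of $c$, which has no effect for an axisymmetric star. Any mean value of $O$ is subtracted, since it does not enter $G$. Second-order thermodynamic perturbation theory gives
\be
-\delta\mathcal F=\frac12\sum_{i,f}\frac{P_i-P_f}{K_f-K_i}\,\overline{|W_{fi}|^2}
=|c|^2\sum_{i,f}\frac{P_i-P_f}{K_f-K_i}\,|O_{fi}|^2 ,
\ee
where the ratio means $P_i/T$ for degenerate states. Dropping these non-negative degenerate terms leaves $|c|^2\int\dd\nu\,G/(2\pi\nu)$. The same perturbation has $\overline{\mathcal E_A^2}=|c|^2|\mathcal E_A[\phi]|^2/\omega_b$, so Eq.~\eqref{eq:static} gives $-\delta\mathcal F\le\gamma|c|^2$. This proves Eq.~\eqref{eq:sum}.

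For oscillators, Eq.~\eqref{eq:G} reads
\be
G(\nu)=2\pi\sum_k|v_k|^2\delta(\nu-\nu_k)-2\pi\sum_k|u_k|^2\delta(\nu+\nu_k),
\ee
which yields Eq.~\eqref{eq:oscsum}.

\subsection{Integration over the Boson Mass}

The leading wavefunctions are~\cite{Brito,Baryakhtar}
\be
\phi_a=\frac{(x+iy)\,e^{-r/2r_b}}{8\sqrt{\pi r_b^5}},\qquad
\vec\phi_V=\frac{(1,i,0)\,e^{-r/r_b}}{\sqrt{2\pi r_b^3}} .
\ee
For $r\le R_S\ll r_b$, the dominant fields are uniform and point along $(1,i,0)$. Their squares are $|\vec\nabla\phi_a|^2=1/(32\pi r_b^5)$ and $|\vec E|^2=m_b^2/(\pi r_b^3)$. Multiplying by $(\epsilon/2m_b)(4\pi R_S^3/3)$ gives Eq.~\eqref{eq:gamma}.

The operator $O$ then depends on $m_b$ and $g$ only through its normalization. Hence $G(\nu)=2\pi\gamma\,\nu\,s(\nu)$, where $s\ge0$ is independent of both parameters and $\int s\,\dd\nu\le1$. With $\mu=m_b/\Omega_S$ and $\nu=\Omega_S(1-\mu)$,
\be
\int_0^{\Omega_S}\frac{\dd m_b}{m_b}\,\Gamma^{\rm SR}
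=2\pi\gamma\big|_{m_b=\Omega_S}\int_0^{\Omega_S}\dd\nu\;s(\nu)\,\mu^{p-1}(1-\mu).
\ee
The maximum of $\mu^{p-1}(1-\mu)$ is $(p-1)^{p-1}/p^p$, which proves Eq.~\eqref{eq:main1}. Equality holds for $s=\delta(\nu-\Omega_S/p)$.

The left-hand side is a non-negative quadratic form in $O$, so its square root obeys the triangle inequality. This controls the omitted field components. The axion time derivative has relative root-mean-square size $m_bR_S/\sqrt5<0.1$, and raises the bound by at most about $20\%$. The dark magnetic field has relative size of order $\alpha$.

Other levels are treated in the same way. For an interior radial function $Cr^\ell$,
\be
\gamma_a=\frac{\epsilon\,\ell\,C^2R_S^{2\ell+1}}{2m_b},\qquad
\gamma_V=\frac{\epsilon\,m_bC^2R_S^{2\ell+3}}{2(2\ell+3)},
\ee
where the vector has total angular momentum $\ell+1$. Overtones have smaller $C$, and the other vector polarizations carry additional powers of $\alpha$~\cite{Baryakhtar}. The lowest $m=2$ levels have $C^2=(2/3)^7/(720r_b^7)$ for the axion and $C^2=1/(24r_b^5)$ for the vector. Integrated up to $m_b=2\Omega_S$, their bounds for J0952$-$0607 are below $1\%$ of the $m=1$ values.

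\subsection{Mechanical Modes}

Equation~\eqref{eq:G} also gives $\int\dd\nu\,\nu G/2\pi=\langle[O^\dagger,[K,O]]\rangle$. For $O_\xi$, only the kinetic energy contributes to the double commutator. Potential terms commute with $\vec\xi$, and terms linear in momentum, such as the Coriolis term, drop out at the second commutator. With mass density $m_\psi n$,
\be
\int_{\nu_0}^\infty\frac{\dd\nu}{2\pi}\frac{G_\xi}{\nu}
\le\frac1{\nu_0^2}\int\frac{\dd\nu}{2\pi}\,\nu G_\xi
=\frac{g^2}{4m_\psi^2}\,\frac{1}{2\omega_b\nu_0^2}\int\dd^3r\,\frac{|\vec f\,|^2}{m_\psi n}.
\ee
This equals $\gamma$ with $\chi$ replaced by $\mathcal P^2n/(m_\psi L_{\mathcal P}^2\nu_0^2)$. Dividing by $\chi_0=3nm_\psi/p_F^2$ gives Eq.~\eqref{eq:pol}. The triangle inequality above combines it with the remaining part of $O$.

\section{Gain for an Arbitrary Stellar History}
\label{app:B}

\subsection{Trace Identity}

Time-dependent unitary rotations of $b$ and $d$ remove $\mathsf A$ and $\mathsf B$ without changing $|v|$ or $|\det D|$. Replacing $\omega_b$ by a complex number $z$, we obtain
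\be
\dot c=-izc-i(u^\dagger b+v^\dagger d),\qquad\dot b=-iuc,\qquad\dot d=ivc .
\label{eq:int}
\ee
For ${\rm Im}\,z\le0$ these equations imply
\begin{align}
\frac{\dd}{\dd t}\big(|c|^2+|b|^2-|d|^2\big)&=2\,{\rm Im}\,z\,|c|^2\le0,\label{eq:charge}\\
\frac{\dd}{\dd t}\big(|c|^2+|b|^2+|d|^2\big)&\le2|v|\,\big(|c|^2+|d|^2\big).\label{eq:norm}
\end{align}

Take the initial data $c=b=0$ and $d=d_0$. Equation~\eqref{eq:charge} gives $|Dd_0|\ge|d_0|$, so every singular value of $D$ is at least one. The entire function $\det D$ thus has no zeros in the closed lower half-plane. There $\mathcal N(z)$ is non-negative, harmonic in the interior, and continuous up to the real axis. By the Herglotz representation~\cite{Garnett}, such a function is the Poisson integral of its boundary values plus a linear term:
\be
\mathcal N(-iy)=\beta y+\frac1\pi\int_{-\infty}^\infty\dd\omega\,\frac{y\,\mathcal N(\omega)}{\omega^2+y^2},\qquad\beta\ge0,\quad y>0 .
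\label{eq:poisson}
\ee

We evaluate the left-hand side as $y\to\infty$. At $z=-iy$,
\be
c(t)=-i\int_0^t\dd t'\,e^{-y(t-t')}\,(u^\dagger b+v^\dagger d)(t') .
\ee
By Eq.~\eqref{eq:norm}, the solution is bounded uniformly in $y$, so $c=O(1/y)$. Equation~\eqref{eq:int} then gives $b=O(1/y)$ and $d=d_0+O(1/y)$. It follows that $y\,c(t)$ is bounded and tends to $-iv^\dagger(t)d_0$ at all but finitely many times. Integrating $\dot d=ivc$, we find
\be
D=1+\frac1y\int_0^t\dd t'\,vv^\dagger+o(1/y),\qquad
y\,\mathcal N(-iy)\to2\int_0^t\dd t'\,|v|^2 .
\ee
Hence $\beta=0$. Multiplying Eq.~\eqref{eq:poisson} by $y$ and using monotone convergence proves Eq.~\eqref{eq:trace}.

As a check, one mode swept linearly at rate $\kappa$ has $\mathcal N=2\pi|v|^2/\kappa$~\cite{Yurovsky} over a frequency range $\kappa t$. A stationary mode with detuning $\Delta$ has $\mathcal N\simeq2t\sqrt{|v|^2-\Delta^2/4}$ at late times. Both integrate to $2\pi|v|^2t$.

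For real $z$, Eq.~\eqref{eq:charge} gives $S^\dagger\eta S=S\eta S^\dagger=\eta$, where $\eta=+1$ on $(c,b)$ and $\eta=-1$ on $d$. In block form,
\be
D^\dagger D=1+S_{+-}^\dagger S_{+-},\qquad
S_{++}S_{++}^\dagger=1+S_{+-}S_{+-}^\dagger,\qquad
DD^\dagger=1+S_{-+}S_{-+}^\dagger .
\ee
Every block therefore has norm at most $\|D\|\le|\det D|$, which proves Eq.~\eqref{eq:gain}.

\subsection{Area in the Mass--Coupling Plane}

The couplings $u$ and $v$ depend on the boson parameters only through an overall factor $\sqrt Y$, where
\be
Y=(g/g_{\max})^2\,(m_b/\Omega_*)^p .
\ee
We can thus apply Eq.~\eqref{eq:trace} along each curve of constant $Y$, with $|v|^2\le\Omega_*\gamma_*Y$. On such a curve, $g\le g_{\max}$ means $m_b\ge\Omega_*Y^{1/p}$. Since $\mathcal N\ge0$,
\be
\int_{\Omega_*Y^{1/p}}^{\Omega_*}\frac{\dd m_b}{m_b}\,\mathcal N\le2\pi\gamma_*t\,Y^{1-1/p}.
\ee
At fixed $m_b$ we have $\dd\ln g=\frac12\dd\ln Y$. Integration over $0<Y\le1$ gives $\mathcal I\,t/t_*$, which proves Eq.~\eqref{eq:main2}. The same argument applies to any time interval of length $t$.

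For Eq.~\eqref{eq:ever} we use the dyadic argument of Rademacher and Menshov. Bisect $[0,t_*]$ repeatedly, $j$ times. Any $[0,t]$ is a union of at most one interval from each generation and a remainder no longer than $t_*/2^j$. By Eq.~\eqref{eq:norm} and the choice of $j$, the remainder adds at most $2$ to $\ln\|S\|^2$. By Eq.~\eqref{eq:gain}, each interval $I$ adds at most $\mathcal N_I+\ln4$. Therefore
\be
\sup_{t\le t_*}\ln\|S(t)\|^2\le2+j\ln4+\sum_I\mathcal N_I ,
\ee
where the sum runs over all intervals of the $j$ generations. Each generation has total length $t_*$, so the sum integrates to at most $j\mathcal I$ over the plane. Markov's inequality gives Eq.~\eqref{eq:ever}.

\section{Gain for Swept Resonances}
\label{app:C}

Removing the free phases from Eq.~\eqref{eq:eom}, and absorbing factors of $\pm i$ into the stellar amplitudes $x_k$, gives
\be
\dot c=\sum_ks_kf_kx_k,\qquad\dot x_k=f_k^*c,\qquad f_k=w_ke^{i\theta_k},\qquad\dot\theta_k=\omega_b-\sigma_k .
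\ee
Here $s_k=+1$ for amplifying modes and $s_k=-1$ for absorbing modes. We take $c(0)=1$ and $x_k(0)=0$.

\subsection{Oscillatory Integrals}

We split each coupling into a total derivative and an integrable remainder, $f_k=\dot r_k+h_k$, with
\be
r_k=-iw_kq_ke^{i\theta_k},\qquad
h_k=\Big[w_k(1-\dot\theta_kq_k)+i\frac{\dd}{\dd t}(w_kq_k)\Big]e^{i\theta_k}.
\ee

For a swept mode, choose $q_k=\dot\theta_k/(\dot\theta_k^2+\kappa)$. The function $\dot\theta_k$ is monotonic, with $|\ddot\theta_k|\ge\kappa$. Using it as the integration variable gives
\be
\sup|q_k|\le\frac1{2\sqrt\kappa},\qquad{\rm Var}\,q_k\le\frac2{\sqrt\kappa},\qquad
\int\dd t\,|1-\dot\theta_kq_k|\le\frac\pi{\sqrt\kappa}.
\ee
If $|\dot\theta_k|$ is smallest at $t_k$, then $|\dot\theta_k|\ge\kappa|t-t_k|$, and so
\be
\int\dd t\,|q_k|\le2\int_0^{t_*}\dd t\,\min\Big(\frac1{2\sqrt\kappa},\frac1{\kappa t}\Big)=\frac L\kappa .
\ee

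For a detuned mode, choose $q_k=1/\dot\theta_k$. Then $1-\dot\theta_kq_k=0$. Both $\sup|q_k|$ and ${\rm Var}\,q_k$ are at most $1/\Delta_k\le\rho_k/(2\sqrt\kappa)$, and $\int\dd t\,|q_k|\le\rho_k/\kappa$.

In either case, for all $k$ and $l$,
\be
\sup|r_k|\le\tfrac12\rho_k\lambda_k,\qquad
\int\dd t\,|h_k|\le(\pi+2)\rho_k\lambda_k,\qquad
\int\dd t\,|f_l\,r_k|\le L\,\lambda_l\,\rho_k\lambda_k .
\label{eq:est}
\ee
In particular, the integral of $f_l$ over any interval has modulus at most $(\pi+3)\lambda_l$.

\subsection{Bound on the Amplitude}

Define $\tilde c=c-\sum_ks_kr_kx_k$. It satisfies $\tilde c(0)=1$ and
\be
\dot{\tilde c}=\sum_ks_k\,(h_kx_k-r_kf_k^*c).
\ee
Let $U={\rm Var}\,\tilde c$, $Z=\sup|c|$ and $X=\sup_{k,t}|x_k|/\lambda_k$, omitting uncoupled modes. These quantities are finite for any finite set of modes. Equation~\eqref{eq:est} gives
\begin{align}
U&\le\Lambda\,[(\pi+2)X+LZ],\\
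Z&\le1+U+\tfrac12\Lambda X,\\
X&\le(\pi+3)(1+U)+L\Lambda X .
\end{align}
The last line follows from $x_l=\int f_l^*\tilde c\,\dd t+\sum_ks_k\int f_l^*r_kx_k\,\dd t$, after integrating the first term by parts.

Put $\delta=(L+40)\Lambda\le1/10$. Then $L\Lambda\le1/10$, and $\Lambda\le1/420$ because $L\ge2$. The last two inequalities give $X\le7(1+U)$ and $Z\le1.01(1+U)$. Consequently,
\be
U+\tfrac12\Lambda X\le\Lambda\,\big[7(\pi+\tfrac52)+1.01L\big](1+U)\le1.01\,\delta\,(1+U).
\ee
This implies $1+U\le1.12$, and hence
\be
|c-1|\le U+\tfrac12\Lambda X\le1.2\,\delta,\qquad X\le8 .
\ee
The first inequality is Eq.~\eqref{eq:main3}. The backward evolution satisfies the same hypotheses, so the second gives $|(S^{-1})_{kc}|\le8\lambda_k$. Since $S^{-1}=\eta S^\dagger\eta$, we also have $|S_{ck}|\le8\lambda_k$.

\end{document}
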